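\documentclass[11pt]{amsart}
\usepackage[top=1.4in, bottom=1.4in, left=1.4in, right=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Lev}{\Col(\omega,{<}\kappa)}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ctbl}{\wp_{\omega_1}}

\begin{document}
\title[Generic absoluteness at every rank]{Generic absoluteness at every rank, modulo countably closed forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known generic absoluteness theorems apply to statements of bounded complexity. We prove one that has no such bound. Assume there is a proper class of measurable limits of strongly compact cardinals, and let $\varphi$ be a sentence of $n$-th order arithmetic for some $n$, or any other $\Delta_2$ sentence. If $\varphi$ is indestructible by countably closed forcing in \emph{some} generic extension, then $\varphi$ can be forced by countably closed forcing over \emph{every} generic extension. The proof shows that if $\kappa$ is one of these cardinals, then:
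\begin{enumerate}
\item $\Lev$ adds an elementary embedding $j:V\to N$ such that the L\'evy extension agrees, up to any given rank, with a countably closed generic extension of $N$.
\item Countably closed forcing can turn arbitrarily long rank initial segments of the universe into Solovay models, although it adds no reals.
\end{enumerate}
\end{abstract}

\maketitle

Generic elementary embeddings with critical point $\omega_1$ are the main tool for proving that forcing cannot change the truth value of a statement. Woodin used them to show that large cardinals make the theory of $L(\mathbb R)$ generically absolute, and that they do the same for $\Sigma^2_1$ sentences among the models of CH (see \cite{Larson}). Much less is known one quantifier higher. Abraham--Shelah \cite{AS} forced CH together with a $\Delta^2_2$ wellorder of the reals, and Steel asked whether $\Diamond$ restores absoluteness for $\Sigma^2_2$ sentences (see \cite{KLZ}, \cite{Woodin}). The closest result to ours that we know is Woodin's maximality theorem, presented by Ketchersid--Larson--Zapletal \cite{KLZ}: if $\delta$ is a measurable Woodin cardinal, then a single forcing extension satisfies every $\Sigma^2_2$ sentence that can be forced together with CH by a poset in $V_\delta$. Resurrection axioms and Laver-generic large cardinals also yield absoluteness (\cite{AV}, \cite{FGP}), but for a prescribed class of forcings rather than for all of them.

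The statements in Woodin's theorems have a common feature: countably closed forcing does not destroy them. We show that this feature is all that matters. The logical complexity of the statement is irrelevant, and so is the rank of the sets it mentions.

Call a statement \emph{$\sigma$-forceable} if some countably closed poset forces it, and \emph{$\sigma$-indestructible} if every countably closed poset forces it. The trivial poset is allowed in both cases. A formula is \emph{local} if it is equivalent in ZFC both to a $\Sigma_2$ formula and to a $\Pi_2$ formula. Every formula of $n$-th order arithmetic is local, as is every first order assertion about $H_{\aleph_\omega}$ or $V_{\omega_1}$.

\begin{theorem}\label{thm_Main}
Suppose $\kappa$ is a measurable limit of strongly compact cardinals and $r$ is a real. Let $V[g_0]$ and $V[g_1]$ be generic extensions by posets in $V_\kappa$.
\begin{enumerate}
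\item\label{item_Transfer} If $\psi$ is $\Sigma_2$ and $\psi(r)$ is $\sigma$-forceable in $V^{\Lev}$, then $\psi(r)$ is $\sigma$-forceable in $V[g_1]$.
\item\label{item_Local} If $\varphi$ is local and $\varphi(r)$ is $\sigma$-indestructible in $V[g_0]$, then $\varphi(r)$ holds in $V^{\Lev}$ and is $\sigma$-forceable in $V[g_1]$.
\end{enumerate}
\end{theorem}

Every extendible cardinal satisfies the hypothesis on $\kappa$. The theorem says that countably closed forcing is the only obstacle to generic absoluteness:

\begin{corollary}\label{cor_Absolute}
Suppose there is a proper class of measurable limits of strongly compact cardinals. Let $\varphi$ be local and $r$ a real. Suppose that in each of two set-generic extensions of $V$, countably closed forcing cannot change the truth value of $\varphi(r)$. Then the two extensions agree about $\varphi(r)$.
\end{corollary}

The proof rests on a new property of generic embeddings. The Generic Laver Diamond of Viale \cite{Viale} and Cox \cite{Cox} concerns generic embeddings $j:V\to N$ for which a large piece $j[H_\theta]$ of the embedding is an \emph{element} of $N$. An embedding added by a small forcing cannot be expected to have this property for all $\theta$. We construct one for which every such piece is \emph{generic over} $N$.

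\begin{theorem}\label{thm_Embedding}
Suppose $\kappa$ is a measurable limit of strongly compact cardinals and $G$ is $(V,\Lev)$-generic. In $V[G]$ there is an elementary $j:V\to N$ with critical point $\omega_1^V$, where $N$ is transitive and closed under $\omega$-sequences, with the following property. Whenever $\lambda=\beth_\lambda>\kappa$ has cofinality $\omega$, then $j(\lambda)=\lambda$ and there is an $H\in V[G]$ such that:
\begin{enumerate}
\item $H$ is generic over $N$ for a poset that is countably closed in $N$;
\item $j[V_\lambda]\in N[H]$; and
\item $N[H]_\lambda=V[G]_\lambda$.
\end{enumerate}
\end{theorem}

Since $N$ is an elementary extension of $V$, this can be read as a statement about forcing over $V$ itself:

\begin{theorem}\label{thm_Solovay}
Let $\kappa$ and $\lambda$ be as in Theorem \ref{thm_Embedding}. There is a countably closed poset $\PP$ such that every $\PP$-generic extension $V[H]$ contains a transitive set $W$, an elementary $k:W\to V_\lambda$ with $k(\omega_1)=\kappa$, and a $(W,\Col(\omega,{<}\omega_1))$-generic $g$ with
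\[ V[H]_\lambda=W[g]. \]
\end{theorem}

So the conclusion of Solovay's theorem \cite{Solovay} can be obtained, up to any rank, with the reals that one started with. We also get $\Sigma^2_2$ maximality for the two L\'evy collapses.

\begin{corollary}\label{cor_Measurable}
Suppose there is a measurable limit of strongly compact cardinals. For every ordinal $\xi$, some countably closed poset forces that all sets of reals definable over $V_\xi$ from ordinals and reals are Lebesgue measurable, have the Baire property, and have the perfect set property.
\end{corollary}

\begin{corollary}\label{cor_Sigma22}
Let $\kappa$, $r$, $V[g_0]$ and $V[g_1]$ be as in Theorem \ref{thm_Main}. If $\varphi$ is $\Sigma^2_2$ and $V[g_0]\models\mathrm{CH}+\varphi(r)$, then $\varphi(r)$ holds in $V^{\Lev}$, and in $V[g_1]^{\Col(\omega_1,\mu)}$ for all sufficiently large $\mu$.
\end{corollary}

We do not answer Steel's question about $\Diamond$ itself; see Section \ref{sec_Conclusion}.

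Several of our tools are classical. The stationary tower is due to Woodin \cite{Larson}, and end-extending a model to catch an antichain goes back to Foreman--Magidor--Shelah \cite{FMS}. Lemma \ref{lem_Reflect} is a form of Shelah's argument for semistationary reflection \cite[Ch.~XIII]{ShelahPIF}. The coding of an algebra on $V_\lambda$ by a countable set, when $\lambda$ has cofinality $\omega$, is the idea behind \cite{ShelahNS}. An embedding with critical point $\omega_1$ and countably closed target was obtained in a homogeneous extension in \cite{KLZ}. Models that catch antichains of a stationary tower also figure in the recent preprint \cite{UL}, whose results we do not use.

Section \ref{sec_Hulls} collects facts about countable models. Section \ref{sec_Tower} defines a restricted stationary tower, and Section \ref{sec_Levy} identifies it with the L\'evy collapse. Section \ref{sec_Generic} proves Theorem \ref{thm_Embedding}. Section \ref{sec_Applications} derives the other results, and Section \ref{sec_Conclusion} ends with two questions.

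The following notation is used in all of them.

\begin{definition}
We write $X\sqsubseteq_\gamma Y$ if $X\subseteq Y$ and $X\cap V_\gamma=Y\cap V_\gamma$. A set $S\subseteq\ctbl(B)$ is \emph{stationary} if for every $f:B^{<\omega}\to B$ some member of $S$ is closed under $f$.
\end{definition}

\begin{convention}\label{conv}
From now on $\kappa$ is a measurable limit of strongly compact cardinals. By Menas \cite{Menas}, $\kappa$ is itself strongly compact. Fix any $\rho<\kappa$, and let $C$ be the club of those $\alpha\in(\rho,\kappa)$ that are limits of strongly compact cardinals. A \emph{model} is a countable $X\prec(H_\theta,\in)$ with $C\in X$, where $\theta$ is a regular cardinal much larger than the other objects under discussion.
\end{convention}

\section{Countable models}\label{sec_Hulls}

We often use two standard facts. If $S\subseteq\ctbl(B)$ is stationary, then there is a model $X$ with $X\cap B\in S$ that contains any prescribed parameters. Conversely, if $X$ is a model, $S,B\in X$ and $X\cap B\in S$, then $S$ is stationary.

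\begin{lemma}\label{lem_Hulls}
Let $X$ be a model.
\begin{enumerate}[label=(\alph*)]
\item\label{item_HullSet} Suppose $\xi\in X$ is a limit ordinal with $|V_\xi|<\theta$. Let $Y\subseteq V_\xi$ be countable, nonempty, and closed under ordered pairs and under every $f:V_\xi\to V_\xi$ in $X$. Then there is a model $X(Y)\supseteq X$ with $X(Y)\cap V_\xi=Y$.
\item\label{item_HullPoint} Suppose $U\in X$ is a $\kappa$-complete ultrafilter on a set $B$, and $t\in\bigcap(U\cap X)$. Then there is a model $X(t)\supseteq X\cup\{t\}$ with $X\sqsubseteq_\gamma X(t)$ for all $\gamma\in X\cap\kappa$. If $U$ is a normal measure on $\kappa$, then moreover $X(t)\cap V_t=X\cap V_\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X(Y)$ be the set of all $f(y)$, where $y\in Y$ and $f\in X$ is a function with domain $V_\xi$. Let $X(t)$ be the set of all $f(t)$, where $f\in X$ is a function with domain $B$. Both are elementary in $H_\theta$ by the Tarski--Vaught test. The closure of $Y$ gives $X(Y)\cap V_\xi=Y$.

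Suppose $f\in X$, $\gamma\in X\cap\kappa$ and $f(t)\in V_\gamma$. The set $f^{-1}[V_\gamma]$ lies in $X$ and contains $t$, so it is in $U$. By $\kappa$-completeness $f$ is constant on a set in $U\cap X$, and hence $f(t)\in X$. If $U$ is normal, the same argument applies whenever $f(t)\in V_t$.
\end{proof}

\begin{lemma}\label{lem_Reflect}
Suppose $\delta$ is strongly compact, $\gamma<\delta$, $V_\gamma\subseteq A$, and $S\subseteq\ctbl(A)$ is stationary. Then there is an $s$ such that $V_\gamma\subseteq s\subseteq A$, $|s|<\delta$, and
\[ S^*:=\{z\in\ctbl(s)\ |\ \exists x\in S\ \ x\sqsubseteq_\gamma z\} \]
is stationary.
\end{lemma}
\begin{proof}
Let $i:V\to M$ be the ultrapower by a fine $\delta$-complete ultrafilter on $\wp_\delta(A)$. There is a $t\in M$ with $i[A]\subseteq t\subseteq i(A)$ and $|t|^M<i(\delta)$. Note that $V_\gamma\subseteq t$.

Given $f:t^{<\omega}\to t$ in $M$, take a countable elementary submodel $Z$ of a large $H_\chi$ that contains $f$, $t$ and $i\restriction A$, and satisfies $x:=Z\cap A\in S$. Then $z:=Z\cap t$ is closed under $f$, and $z\in M$ because $M$ is closed under $\omega$-sequences. Also $i(x)=i[x]\subseteq z$, $i(x)\in i(S)$, and $i(x)\cap V_\gamma=Z\cap V_\gamma=z\cap V_\gamma$. So in $M$ the set $t$ witnesses the conclusion for $i(S)$, and the lemma follows by elementarity.
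\end{proof}

\section{A tower of good sets}\label{sec_Tower}

We thin out the countable stationary tower by keeping only those countable sets that catch antichains at all of their levels in $C$.

\begin{definition}\label{def_Tower}
The following notions are defined together, by recursion on $\alpha\in C\cup\{\kappa\}$.
\begin{enumerate}
\item A condition of $\Q_\alpha$ is a stationary $a\subseteq\ctbl(V_\eta)$, where $\eta$ is a \textbf{successor} ordinal with $\omega_1<\eta<\alpha$, such that every member of $a$ is good below $\eta$. We write $V_a$ for $V_\eta=\bigcup a$. Put $b\le a$ if $V_a\subseteq V_b$ and $X\cap V_a\in a$ for all $X\in b$.
\item A countable set $X$ \emph{catches} $D\subseteq\Q_\alpha$ if there is a $b\in D\cap X$ with $X\cap V_b\in b$.
\item $X$ is \emph{good at $\alpha$} if it catches every $D\in X$ that is a predense subset of $\Q_\alpha$.
\item $X$ is \emph{good below} an ordinal $\gamma$ if it is good at every $\beta\in X\cap C\cap\gamma$.
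\end{enumerate}
We write $\Q$ for $\Q_\kappa$.
\end{definition}

We have $\Q_\alpha\subseteq V_\alpha$, and the sequence of these posets belongs to every model. Whether $X$ is good below $\gamma$ depends only on $X\cap V_\gamma$. If $V_a\subseteq V_b$, then $a$ and $b$ are compatible exactly when $\{X\in b\ |\ X\cap V_a\in a\}$ is stationary. In particular, compatibility does not depend on the $\Q_\alpha$ in which it is computed.

The next lemma shows that there are enough good sets. Its proof reflects a set of counterexamples into a \emph{gap} of $C$. There goodness imposes no new requirement, so the reflected set is a condition.

\begin{lemma}\label{lem_Extension}
Let $\alpha\in C\cup\{\kappa\}$, let $X$ be a model with $\alpha\in X$, and let $\gamma\in X\cap\alpha$ be a successor ordinal such that $X$ is good below $\gamma$. Then there is a model $Y\sqsupseteq_\gamma X$ that is good below $\alpha$ and good at $\alpha$.
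\end{lemma}
\begin{proof}
We use induction on $\alpha$, and assume the lemma for all $\beta\in C\cap\alpha$.

\begin{claim}\label{clm_Below}
Under the hypotheses of the lemma there is a model $Y\sqsupseteq_\gamma X$ that is good below $\alpha$.
\end{claim}
\begin{proof}
We construct models $X_n$ and nondecreasing successor ordinals $\gamma_n\in X_n\cap\alpha$ such that $X_n$ is good below $\gamma_n$ and $X_n\sqsubseteq_{\gamma_n}X_{n+1}$. Start with $X_0=X$ and $\gamma_0=\gamma$.

At step $n$ a bookkeeping function provides some $\xi\in X_n\cap\alpha$. Let $\gamma_{n+1}=\max(\gamma_n,\xi+1)$. If $C\cap[\gamma_n,\xi]$ is empty, let $X_{n+1}=X_n$. Otherwise this set has a largest element $\beta$. Then $\beta\in X_n$, and $\beta>\gamma_n$ because $\gamma_n$ is a successor. The induction hypothesis for $\beta$ gives $X_{n+1}\sqsupseteq_{\gamma_n}X_n$ that is good below $\beta+1$. In both cases $X_{n+1}$ is good below $\gamma_{n+1}$.

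Let $Y=\bigcup_nX_n$, and arrange that every element of $Y\cap\alpha$ is treated. Then $Y\cap V_{\gamma_n}=X_n\cap V_{\gamma_n}$ for each $n$, and the $\gamma_n$ are cofinal in $Y\cap\alpha$. So $Y$ is good below $\alpha$.
\end{proof}

\begin{claim}\label{clm_Catch}
Suppose $X$ is any model that contains $\alpha$ and is good below $\alpha$. Let $D\in X$ be predense in $\Q_\alpha$, and let $\gamma\in X\cap\alpha$. Then there is a model $Y\sqsupseteq_\gamma X$ that is good below $\alpha$ and catches $D$.
\end{claim}
\begin{proof}
By increasing $\gamma$ we may assume that it is a successor ordinal above $\omega_1$. Let $A=V_{\alpha+\omega}$. Let $S$ be the set of $x\in\ctbl(A)$ that are good below $\alpha$ but for which there is \textbf{no} countable $y$ satisfying:
\begin{equation}\label{eq_Witness}
x\sqsubseteq_\gamma y\prec(A,\in),\quad y\text{ is good below }\alpha,\quad\text{and }y\text{ catches }D.
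\end{equation}

It suffices to show that $S$ is nonstationary. For then $X\cap A\notin S$, since $S\in X$, and so there is a $y$ satisfying (\ref{eq_Witness}) with $x=X\cap A$. Every $f:V_\alpha\to V_\alpha$ in $X$ belongs to $y$. Lemma \ref{lem_Hulls}\ref{item_HullSet} therefore gives a model $Y\supseteq X$ with $Y\cap V_\alpha=y\cap V_\alpha$, and this $Y$ is as required.

Suppose for a contradiction that $S$ is stationary. Let $\delta$ be the least strongly compact cardinal above $\gamma$. Then $\delta<\alpha$, and by the definition of $C$,
\begin{equation}\label{eq_Gap}
C\cap\delta\subseteq\gamma.
\end{equation}
Let $s$ and $S^*$ be given by Lemma \ref{lem_Reflect}. Fix a successor ordinal $\nu\in(\gamma,\delta)$ and a surjection $e:V_\nu\to s$, and set
\[ a:=\{u\in\ctbl(V_\nu)\ |\ e[u]\in S^*\text{ and }e[u]\cap V_\gamma=u\cap V_\gamma\}. \]
If $Z$ is a model with $e\in Z$ and $Z\cap s\in S^*$, then $Z\cap V_\nu\in a$. So $a$ is stationary. Each $u\in a$ agrees on $V_\gamma$ with a member of $S$, so by (\ref{eq_Gap}) it is good below $\nu$. Hence $a\in\Q_\alpha$.

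Since $D$ is predense, there are $b\in D$ and $c\in\Q_\alpha$ with $c\le a,b$. Say $V_c=V_\eta$. Take a model $Z$ containing $\alpha$, $e$, $b$ and $c$ with $Z\cap V_\eta\in c$. Then $Z$ is good below $\eta$. By Claim \ref{clm_Below} there is a model $Z'\sqsupseteq_\eta Z$ that is good below $\alpha$.

Let $y=Z'\cap A$ and $u=Z'\cap V_\nu$. Then $y\prec A$, $y$ is good below $\alpha$, and $b$ witnesses that $y$ catches $D$. Since $u\in a$, there is an $x\in S$ with $x\sqsubseteq_\gamma e[u]$. Now $e[u]\subseteq y$, and $x\cap V_\gamma=u\cap V_\gamma=y\cap V_\gamma$. So $x$ and $y$ satisfy (\ref{eq_Witness}), contradicting $x\in S$.
\end{proof}

To finish the proof of the lemma, use Claim \ref{clm_Below} to get $X_0\sqsupseteq_\gamma X$ that is good below $\alpha$, and let $\gamma_0=\gamma$. At step $n$, bookkeeping provides a predense $D_n\in X_n$ and an ordinal $\xi_n\in X_n\cap\alpha$. By Claim \ref{clm_Catch} there is a model $X_{n+1}\sqsupseteq_{\gamma_n}X_n$ that is good below $\alpha$ and catches $D_n$, say by $b_n$. Choose $\gamma_{n+1}\in X_{n+1}\cap\alpha$ above $\gamma_n$, $\xi_n$ and the rank of $b_n$.

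Let $Y=\bigcup_nX_n$, and arrange that all predense subsets of $\Q_\alpha$ in $Y$ and all ordinals in $Y\cap\alpha$ are treated. Since $Y\cap V_{\gamma_n}=X_n\cap V_{\gamma_n}$ for every $n$, the model $Y$ catches each $D_n$ and is good below $\alpha$.
\end{proof}

\section{The tower is the L\'evy collapse}\label{sec_Levy}

\begin{lemma}\label{lem_Regular}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{item_Lift} If $a\in\Q$ and $\eta<\kappa$ is a successor ordinal with $V_a\subseteq V_\eta$, then
\[ a^\eta:=\{X\in\ctbl(V_\eta)\ |\ X\text{ is good below }\eta\text{ and }X\cap V_a\in a\} \]
is a condition below $a$.
\item\label{item_Reg} If $\alpha\in C$, then every predense subset of $\Q_\alpha$ is predense in $\Q$.
\item\label{item_Bounded} If $\alpha\le\kappa$ is an inaccessible limit point of $C$ and $D$ is predense in $\Q_\alpha$, then $D\cap\Q_\beta$ is predense in $\Q_\beta$ for some $\beta\in C\cap\alpha$.
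\item\label{item_cc} $\Q$ has the $\kappa$-cc.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{item_Lift} Take a model $X$ containing $a$ and $\eta$ with $X\cap V_a\in a$. By Lemma \ref{lem_Extension} we may assume that $X$ is good below $\kappa$. Then $X\cap V_\eta\in a^\eta\in X$, so $a^\eta$ is stationary.

\ref{item_Reg} Let $D$ be predense in $\Q_\alpha$, and let $a\in\Q$. By \ref{item_Lift} we may assume that $V_{\alpha+1}\subseteq V_a$. Take a model $X$ containing $a$, $\alpha$ and $D$ with $X\cap V_a\in a$. Then $X$ is good at $\alpha$, so it catches $D$ by some $b$. The set $\{Y\in a\ |\ Y\cap V_b\in b\}$ lies in $X$ and contains $X\cap V_a$. It is therefore stationary, so $a$ and $b$ are compatible.

\ref{item_Bounded} For each $a\in\Q_\alpha$ choose a compatible $b_a\in D$. Since $\alpha$ is inaccessible, there is a $\beta\in C\cap\alpha$ such that $V_\beta$ is closed under $a\mapsto b_a$.

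\ref{item_cc} By \ref{item_Bounded} and \ref{item_Reg}, every maximal antichain of $\Q$ is contained in some $\Q_\beta$ with $\beta\in C$.
\end{proof}

We use the standard fact that a poset of size at most an uncountable cardinal $\mu$ which forces $\mu$ to be countable has the same Boolean completion as $\Col(\omega,\mu)$ (\cite[Lemma 26.7]{Jech}).

\begin{lemma}\label{lem_Levy}
$\Q$ and $\Lev$ have isomorphic Boolean completions.
\end{lemma}
\begin{proof}
First we check that $\Q_\alpha$ makes $V_\eta$ countable for every $\eta<\alpha$. Fix an enumeration $\langle x_n(Z)\ |\ n<\omega\rangle$ of each nonempty countable $Z\subseteq V_\eta$. Let $v\in V_\eta$, and let $a\in\Q_\alpha$ satisfy $V_\eta\subseteq V_a$; such conditions are dense by Lemma \ref{lem_Regular}\ref{item_Lift}. For some $n$ the set $\{X\in a\ |\ x_n(X\cap V_\eta)=v\}$ is stationary, and hence is a condition. For a fixed $n$, conditions of this form with different values of $v$ are incompatible. So a generic filter defines a partial map from $\omega$ onto $V_\eta$.

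Let $C'$ be the set of points of $C$ that are not limit points of $C$. Each $\beta\in C'$ has cofinality $\omega$. So $\Q_\beta$ has size at most $\beta$ and forces $\beta$ to be countable.

Let $\mathbb B_\alpha$ be the completion of $\Q_\alpha$. By Lemma \ref{lem_Regular}\ref{item_Reg}, these algebras form a chain of complete subalgebras of $\mathbb B_\kappa$. If $\alpha\le\kappa$ is a limit point of $C$, then $\Q_\alpha=\bigcup_{\beta\in C\cap\alpha}\Q_\beta$, so the union of the earlier algebras is dense in $\mathbb B_\alpha$.

The first algebra in the chain is the completion of $\Col(\omega,\min C)$. Suppose $\alpha<\beta$ are consecutive points of $C$. In $V^{\Q_\alpha}$ the cardinal $\beta$ is still uncountable, and the quotient of $\Q_\beta$ has size at most $\beta$ and makes $\beta$ countable. So $\mathbb B_\beta$ is isomorphic over $\mathbb B_\alpha$ to the completion of $\mathbb B_\alpha\times\Col(\omega,\beta)$. By induction we obtain a chain of isomorphisms, each extending the earlier ones, between $\mathbb B_\alpha$ and the completion of the finite support product of the posets $\Col(\omega,\beta)$ for $\beta\in C'\cap(\alpha+1)$.

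Finally, cutting $\kappa$ at the points of $C$ expresses $\Lev$ as a finite support product of blocks indexed by $C'$. The block indexed by $\beta$ has size $\beta$ and makes $\beta$ countable. So $\Lev$ has the same completion as the product above for $\alpha=\kappa$.
\end{proof}

Now let $G$ be $(V,\Q)$-generic. For each successor ordinal $\eta\in(\omega_1,\kappa)$, let $G_\eta$ be the collection of $S\subseteq\ctbl(V_\eta)$ in $V$ such that
\[ \{X\in S\ |\ X\text{ is good below }\eta\}\in G. \]
A stationary subset of a condition is a condition. So Lemma \ref{lem_Regular}\ref{item_Lift} and Fodor's Lemma show that $G_\eta$ is a fine $V$-normal $V$-ultrafilter, and that these ultrafilters cohere under the projections $X\mapsto X\cap V_\eta$.

Let $j:V\to N$ be the direct limit of the ultrapowers of $V$ by the $G_\eta$. As usual, the natural numbers of $N$ are standard, and the identity function on $\ctbl(V_\eta)$ represents $j[V_\eta]$. Every element of $N$ has the form $j(F)(j[V_\eta])$ with $F\in V$. For $S\subseteq\ctbl(V_\eta)$ in $V$,
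\begin{equation}\label{eq_Los}
j[V_\eta]\in j(S)\iff S\in G_\eta.
\end{equation}

\begin{lemma}\label{lem_Closed}
$N$ is wellfounded, and its transitive collapse is closed under $\omega$-sequences in $V[G]$. The critical point of $j$ is $\omega_1^V$, and $j(\omega_1^V)=\kappa$. If $\lambda=\beth_\lambda>\kappa$ has cofinality $\omega$, then $j(\lambda)=\lambda$.
\end{lemma}
\begin{proof}
Let $\langle\dot F_n\ |\ n<\omega\rangle$ be names for functions that represent elements of $N$. For each $n$ take a maximal antichain $D_n$ such that each $b\in D_n$ forces $\dot F_n$ to be a specific function $F_{n,b}$, with domain $\ctbl(V_{\eta(n,b)})$. By the $\kappa$-cc there is an $\alpha\in C$ such that $D_n\subseteq\Q_\alpha$ and $\eta(n,b)<\alpha$ for all $n$ and $b$.

For $X\in\ctbl(V_{\alpha+1})$, let $b_n(X)$ be a witness that $X$ catches $D_n$, if there is one. Define an $\omega$-sequence $F(X)$ by
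\[ F(X)(n)=F_{n,b}(X\cap V_{\eta(n,b)}),\quad\text{where }b=b_n(X), \]
using the value $\emptyset$ if there is no witness. Fix $n$. Almost all $X$ with respect to $G_{\alpha+1}$ contain $\alpha$ and $D_n$ and are good at $\alpha$. So $b_n(X)\in X$ is defined almost everywhere, and by normality it has a constant value $b$ almost everywhere. Then $b\in G$. Thus $F$ represents a sequence whose $n$-th term is represented by $\dot F_n^G$.

This shows that every $\omega$-sequence from $N$ that lies in $V[G]$ is coded in $N$. Since $N$ satisfies Foundation, it is wellfounded. We identify it with its transitive collapse. Then $j(\omega_1^V)=\omega_1^N=\omega_1^{V[G]}=\kappa$, while $j$ fixes all smaller ordinals.

For $\gamma<\lambda$, fewer than $\lambda$ functions are needed to represent the ordinals below $j(\gamma)$. So $j(\gamma)<\lambda$. Since $j$ is continuous at ordinals of cofinality $\omega$, we get $j(\lambda)=\lambda$.
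\end{proof}

\begin{remark}
These embeddings suffice for Generic Laver Diamond at $\omega_1$, for targets in $V_\kappa$. Let $F$ be a $\Diamond_{\mathrm{Lav}}(\omega_1)$ function in the sense of \cite{Cox}, and let $b\in V_\kappa$. Choose a successor ordinal $\eta>\omega_1$ with $b\in V_\eta$, and take $\rho>\eta$ in Convention \ref{conv}. Goodness below $\eta$ is then vacuous. So the set of $X\in\ctbl(V_\eta)$ whose Mostowski collapse sends $b$ to $F(X\cap\omega_1)$ is a condition of $\Q$, and it forces $j(F)(\omega_1^V)=b$.
\end{remark}

\section{Genericity of $j[V_\lambda]$ over the ultrapower}\label{sec_Generic}

Fix $\lambda=\beth_\lambda>\kappa$ of cofinality $\omega$.

\begin{definition}
$\PP_\lambda$ is the set of countable $Y\prec(V_\lambda,\in)$ such that $C\in Y$ and $Y$ is good below $\kappa$. Put $Y'\le Y$ if $Y\sqsubseteq_\gamma Y'$ for every $\gamma\in Y\cap\kappa$.
\end{definition}

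The union $Y$ of a decreasing sequence $\langle Y_n\ |\ n<\omega\rangle$ satisfies $Y\cap V_\gamma=Y_n\cap V_\gamma$ for all $\gamma\in Y_n\cap\kappa$. So $Y$ is good below $\kappa$ and is a lower bound. Hence $\PP_\lambda$ is countably closed.

Let $\mathcal S$ be the set of $s\prec(V_\lambda,\in)$ such that $|s|<\kappa$, $C\in s$, and $s\cap V_\kappa=V_\beta$ for some $\beta<\kappa$. Since $\kappa$ is inaccessible, $\mathcal S$ is cofinal in $\wp_\kappa(V_\lambda)$. Since $\kappa$ is strongly compact, there is a fine $\kappa$-complete ultrafilter on $\mathcal S$.

\begin{lemma}\label{lem_Seed}
Suppose $X$ is a model that contains $\lambda$ and is good below $\kappa$. Then there are $s\in\mathcal S$ and a model $X^*$, good below $\kappa$, such that $s\in X^*$, $X\cap V_\lambda\subseteq s$, and $X\sqsubseteq_\gamma X^*$ for all $\gamma\in X\cap\kappa$.
\end{lemma}
\begin{proof}
Let $U_0\in X$ be a normal measure on $\kappa$, and pick $\alpha\in\bigcap(U_0\cap X)$. Then $\alpha$ is an inaccessible limit point of $C$ and lies above $X\cap\kappa$. Let $X_1=X(\alpha)$. By Lemma \ref{lem_Hulls}\ref{item_HullPoint} we have $X_1\cap V_\alpha=X\cap V_\kappa$, so $X_1$ is good below $\alpha$.

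$X_1$ is also good at $\alpha$. Indeed, let $D\in X_1$ be predense in $\Q_\alpha$. By Lemma \ref{lem_Regular}\ref{item_Bounded} and elementarity, there is a $\beta\in X_1\cap C\cap\alpha$ such that $D\cap\Q_\beta$ is predense in $\Q_\beta$, and $X_1$ catches this set.

Next let $U\in X_1$ be a fine $\kappa$-complete ultrafilter on $\mathcal S$, and pick $s\in\bigcap(U\cap X_1)$. By fineness $X\cap V_\lambda\subseteq s$. The model $X_2=X_1(s)$ satisfies $X_1\sqsubseteq_{\alpha+1}X_2$, so it is good below $\alpha+1$. Lemma \ref{lem_Extension} gives a model $X^*\sqsupseteq_{\alpha+1}X_2$ that is good below $\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_Embedding}}
By Lemma \ref{lem_Levy} we may take $G$ to be $(V,\Q)$-generic. Let $j:V\to N$ be as in Lemma \ref{lem_Closed}.

Let $s\in\mathcal S$, say $s\cap V_\kappa=V_\beta$. The set $j[s]$ is countable in $V[G]$. So it belongs to $N$ and is countable there. It is an elementary submodel of $j(V_\lambda)$ and contains $j(C)$. For each $\gamma<\beta$ we have
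\begin{equation}\label{eq_Initial}
j[s]\cap j(V_\gamma)=j[V_\gamma].
\end{equation}
The elements of $j[s]\cap j(C)$ are the ordinals $j(\alpha)$ with $\alpha\in C\cap\beta$. For such $\alpha$, (\ref{eq_Los}) shows that $N$ regards $j[V_{\alpha+1}]$ as good at $j(\alpha)$, and by (\ref{eq_Initial}) the same holds for $j[s]$. So $j[s]\in j(\PP_\lambda)$.

Equation (\ref{eq_Initial}) also shows that $j[s']\le j[s]$ whenever $s\subseteq s'$ are in $\mathcal S$. Therefore
\[ H:=\{Y\in j(\PP_\lambda)\ |\ \exists s\in\mathcal S\ \ j[s]\le Y\} \]
is a filter on $j(\PP_\lambda)$, and $\bigcup H=j[V_\lambda]$.

\begin{lemma}\label{lem_Generic}
$H$ is generic over $N$.
\end{lemma}
\begin{proof}
An open dense subset of $j(\PP_\lambda)$ in $N$ has the form $j(F)(j[V_\eta])$, where $F\in V$ and every value of $F$ is an open dense subset of $\PP_\lambda$. Work in $V$, and let $a\in\Q$ with $V_\eta\subseteq V_a$. We find $c\le a$ and $s\in\mathcal S$ such that $c$ forces $j[s]\in j(F)(j[V_\eta])$. By density this is enough.

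Take a model $X$ containing $\lambda$, $\eta$, $F$ and $a$ with $X\cap V_a\in a$. By Lemma \ref{lem_Extension} we may assume that $X$ is good below $\kappa$. Then $X\cap V_\lambda\in\PP_\lambda$. Choose
\[ Y\le X\cap V_\lambda\quad\text{with}\quad Y\in F(X\cap V_\eta). \]

Although $Y$ was chosen with no regard to the rest of $X$, it is closed under every $f:V_\lambda\to V_\lambda$ in $X$. This is where the cofinality of $\lambda$ is used. Let $\langle\lambda_n\ |\ n<\omega\rangle\in X$ be cofinal in $\lambda$. Each $f_n:=f\cap V_{\lambda_n}$ belongs to $X\cap V_\lambda$, and hence to $Y$. Each $y\in Y$ lies in the domain of some $f_n$. So $f(y)=f_n(y)\in Y$, because $Y\prec V_\lambda$.

By Lemma \ref{lem_Hulls}\ref{item_HullSet} there is a model $X'\supseteq X$ with $X'\cap V_\lambda=Y$. In particular $X'$ is good below $\kappa$. Apply Lemma \ref{lem_Seed} to $X'$ to obtain $s$ and $X^*$. Then $X^*\cap V_a=X\cap V_a$, and so also $X^*\cap V_\eta=X\cap V_\eta$.

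Consider $Y^*:=X^*\cap s$. Since $s\in X^*$, we have $Y^*\prec s\prec V_\lambda$. Since $s\cap V_\kappa$ is a rank initial segment of $V_\kappa$ and $X^*$ is good below $\kappa$, the set $Y^*$ is good below $\kappa$. Also $Y\subseteq Y^*$, and for $\gamma\in Y\cap\kappa$ we have $Y^*\cap V_\gamma\subseteq X^*\cap V_\gamma=Y\cap V_\gamma$. Thus $Y^*\le Y$. As the values of $F$ are open,
\begin{equation}\label{eq_InDense}
X^*\cap s\in F(X^*\cap V_\eta).
\end{equation}

In $X^*$ choose a successor ordinal $\xi<\kappa$ with $V_a\subseteq V_\xi$, and a surjection $e:V_\xi\to s$. Let
\[ c:=\{Z\in a^\xi\ |\ e[Z]\in F(Z\cap V_\eta)\}. \]
Then $c\in X^*$. Since $e[X^*\cap V_\xi]=X^*\cap s$, (\ref{eq_InDense}) gives $X^*\cap V_\xi\in c$. So $c$ is stationary, and it is a condition below $a$. By (\ref{eq_Los}) it forces
\[ j[s]=j(e)\big[j[V_\xi]\big]\in j(F)(j[V_\eta]). \qedhere \]
\end{proof}

The poset $j(\PP_\lambda)$ is countably closed in $N$, and $N[H]\subseteq V[G]$ because $H\in V[G]$. The model $N[H]$ contains $j[V_\lambda]=\bigcup H$. So it contains the transitive collapse $V_\lambda$ of this set, and the inverse $j\restriction V_\lambda$ of the collapsing map. By (\ref{eq_Los}) it also contains
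\[ G=\{a\in\Q\ |\ j[V_a]\in j(a)\}. \]
Every element of $V[G]_\lambda$ has a name in $V_\lambda$, so $V[G]_\lambda\subseteq N[H]$. Hence $N[H]_\lambda=V[G]_\lambda$, and Theorem \ref{thm_Embedding} is proved. \qed

\begin{remark}
The agreement between $N[H]$ and $V[G]$ cannot be total. Hamkins--Kirmayer--Perlmutter \cite{HKP} proved that there is no nontrivial elementary embedding between two set-forcing grounds of a model of ZFC. So $N$ is not a ground of $V[G]$, and a different $H$ is needed as $\lambda$ grows.
\end{remark}

\section{Proofs of the remaining results}\label{sec_Applications}

In this section $G$, $j$, $N$ and $H$ are as in Theorem \ref{thm_Embedding}. The restriction of a countably closed poset to a condition is countably closed. So a statement about elements of $N$ that holds in $N[H]$ is $\sigma$-forceable in $N$.

\begin{proof}[Proof of Theorem \ref{thm_Solovay}]
In $N[H]$ let $W=V_\lambda$, $k=j\restriction V_\lambda$ and $g=G$. Then $k:W\to N_\lambda$ is elementary, $\omega_1^{N[H]}=\kappa$, $k(\kappa)=j(\kappa)$, and $N[H]_\lambda=W[g]$. So $N$ satisfies the conclusion of the theorem for $j(\kappa)$ and $j(\lambda)=\lambda$. By elementarity, $V$ satisfies it for $\kappa$ and $\lambda$.
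\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Main}]
(\ref{item_Transfer}) First suppose that $g_1$ is trivial. Let $\psi^*(r)$ be the assertion that $\psi(r)$ is $\sigma$-forceable. Since $\psi$ is $\Sigma_2$, so is $\psi^*$. Assume that $V[G]\models\psi^*(r)$. Choose $\lambda=\beth_\lambda>\kappa$ of cofinality $\omega$ so large that $V[G]_\lambda$ contains a witness to the leading existential quantifier. Then $\psi^*(r)$ holds in $V[G]_\lambda=N[H]_\lambda$.

The cardinal $\lambda$ is a fixed point of the $\beth$ function in $N[H]$, so $N[H]_\lambda\prec_{\Sigma_1}N[H]$. Hence $N[H]\models\psi^*(r)$. A two-step iteration of countably closed posets is countably closed, so $N\models\psi^*(r)$. Since $j(r)=r$, we conclude that $V\models\psi^*(r)$.

For general $g_1$, the cardinal $\kappa$ remains a measurable limit of strongly compact cardinals in $V[g_1]$, by L\'evy--Solovay \cite{LS}. A $\Lev$-extension of $V[g_1]$ is a $\Lev$-extension of $V$. By homogeneity, all such extensions of $V$ satisfy the same statements about $r$. So the argument above can be applied in $V[g_1]$.

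(\ref{item_Local}) The formula $\neg\varphi$ is $\Sigma_2$, and $\neg\varphi(r)$ is not $\sigma$-forceable in $V[g_0]$. By (\ref{item_Transfer}) for $g_0$, it is not $\sigma$-forceable in $V^{\Lev}$. In particular $\varphi(r)$ holds there. Since $\varphi$ is also $\Sigma_2$, part (\ref{item_Transfer}) for $g_1$ shows that $\varphi(r)$ is $\sigma$-forceable in $V[g_1]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Absolute}]
Take $\kappa$ above the ranks of both posets. If $\varphi(r)$ holds in one of the extensions, then it is $\sigma$-indestructible there. By Theorem \ref{thm_Main} it is $\sigma$-forceable in the other, and so by assumption it is already true in the other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Measurable}]
Take $\lambda>\xi+\omega$ as in Theorem \ref{thm_Embedding}. By Solovay \cite{Solovay}, every set of reals in $V[G]$ that is definable from ordinals and reals has the three regularity properties. So $N[H]_\lambda=V[G]_\lambda$ satisfies that, for every ordinal $\zeta$, the sets of reals definable over $V_\zeta$ from ordinals and reals have these properties. This statement about $V_\lambda$ is therefore $\sigma$-forceable in $N$. Since $j(\lambda)=\lambda$, it is $\sigma$-forceable in $V$.
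\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Sigma22}]
Write $\varphi(r)$ as $\exists A\subseteq\mathbb R\ \forall B\subseteq\mathbb R\ \chi(A,B,r)$, where $\chi$ quantifies only over reals and integers. We recall why $\mathrm{CH}+\varphi(r)$ is $\sigma$-indestructible whenever it is true.

Countably closed forcing adds no reals and preserves CH. Let $A$ be a witness, and suppose that a condition $q$ of a countably closed poset forces $\neg\chi(A,\dot B,r)$. Using CH, build a decreasing $\omega_1$-sequence of conditions below $q$ that decides every statement of second order arithmetic about $A$, $\dot B$ and real parameters. Arrange also that it names a witness for each existential statement that it forces. Let $B$ be the set of reals that the sequence forces into $\dot B$. By induction on formulas, $B$ satisfies every statement that the sequence forces about $\dot B$. So $\neg\chi(A,B,r)$ holds in the ground model, a contradiction.

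Theorem \ref{thm_Main}(\ref{item_Local}) now shows that $\mathrm{CH}+\varphi(r)$ holds in $V^{\Lev}$, and that some countably closed $\PP\in V[g_1]$ forces it. For all large $\mu$, the poset $\Col(\omega_1,\mu)$ is forcing equivalent to $\PP\times\Col(\omega_1,\mu)$. The second factor preserves $\mathrm{CH}+\varphi(r)$ by the previous paragraph.
\end{proof}

\section{Concluding remarks}\label{sec_Conclusion}

Woodin \cite{Woodin} introduced the generic diamond principle $\Diamond_G$, which says that $V$ and $V^{\Col(\omega_1,\mathbb R)}$ satisfy the same $\Sigma^2_2$ sentences. Strengthen it by requiring this agreement for $\Col(\omega_1,\mu)$ for every $\mu\ge2^{\aleph_0}$. Given a proper class of measurable limits of strongly compact cardinals, Corollary \ref{cor_Sigma22} shows that any two generic extensions satisfying CH and the strengthened principle have the same $\Sigma^2_2$ theory. Our proof uses a poset $\PP_\lambda$ larger than $\kappa$, and we do not know how to shrink it. Steel's question for $\Diamond_G$ comes down to the following.

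\begin{question}
Assume large cardinals. If a $\Sigma^2_2$ sentence is forced by some countably closed poset together with CH, must it be forced by $\Col(\omega_1,\mathbb R)$?
\end{question}

Lemma \ref{lem_Levy} depends on the fact that all posets of size $\mu$ which make $\mu$ countable are equivalent. Nothing of the kind is true for posets that collapse $\mu$ to $\omega_1$, so the method does not directly extend to higher degrees of closure.

\begin{question}
Is there an analogue of Theorem \ref{thm_Main} for ${<}\omega_2$-closed forcing, among the generic extensions in which $\omega_2$ is generically supercompact by countably closed forcing?
\end{question}

\end{document}
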